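\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\tS}{\tilde S}
\newcommand{\ts}{\tilde s}
\newcommand{\half}{\frac12}
\newcommand{\case}[2]{\medskip\noindent\textbf{Case #1.} #2\par\smallskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\TL}{TL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Modular tensor categories of rank at most four]
{On the classification of modular tensor categories of rank at most four}
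\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rowell, Stong and Wang that there are
exactly $35$ unitary modular tensor categories of rank $\le4$. The same argument
classifies the non-unitary ones. The modular $S$ matrices are found from Galois
symmetry together with one identity, which comes from the trace of $ST$. No
machine computation, congruence subgroup theorem or table of representations is
needed.
\end{abstract}

\maketitle

\section{Introduction}

A modular tensor category (MTC) is a ribbon fusion category over $\C$ with
invertible $S$ matrix. Unitary MTCs (UMTCs) describe the anyons of topological
phases of matter, and the number of anyon types, the rank, is a natural measure
of their complexity. Rowell, Stong and Wang \cite{RSW} classified the MTCs of
rank $2$ and $3$ and the UMTCs of rank $4$. We give a new proof of their result
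in the following form. Here $(A_1,k)_\half$ denotes the integer spin part of
$SU(2)_k$, so that $(A_1,3)_\half$ is the Fibonacci category $Fib$.

\begin{theorem}\label{main}
Up to ribbon equivalence, the MTCs of rank $\le4$ are
\begin{enumerate}
\item the pointed MTCs on abelian groups of order $\le4$;
\item the sixteen MTCs with the Ising fusion rules;
\item the Galois conjugates of $(A_1,k)_\half$ for $k=3,5,7$;
\item the products of two MTCs of rank $2$.
\end{enumerate}
Exactly $35$ of them are unitary, as listed in Table~\ref{table}. This number
becomes $70$ if the two normalizations $\pm S$ are counted separately.
\end{theorem}

\begin{table}[ht]
\caption{UMTCs of rank $\le 4$}\label{table}
\begin{tabular}{|c|l|c|}
\hline
Rank & Fusion rules (number of UMTCs) & Total\\
\hline\hline
1 & trivial (1) & 1\\ \hline
2 & $\Z_2$ (2), $Fib$ (2) & 4\\ \hline
3 & $\Z_3$ (2), Ising (8), $(A_1,5)_\half$ (2) & 12\\ \hline
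4 & $\Z_4$ (4), $\Z_2\times\Z_2$ (5), $\Z_2\times Fib$ (4),
    $Fib\times Fib$ (3), $(A_1,7)_\half$ (2) & 18\\ \hline
\end{tabular}
\end{table}

The difficulty lies in finding the $S$ matrices of rank $4$. In \cite{RSW} this
is done by writing the fusion coefficients in terms of integer parameters and
bounding the parameters by triangle inequalities for the twists. The argument has
seven cases, one of which leads to a Pell equation and another to a list of $110$
candidates. A second route goes through the congruence property \cite{NS} and the
classification of the low-dimensional representations of the groups
$\SL(2,\Z/n\Z)$. It begins with Eholzer \cite{Eh}, is developed in
\cite{BNRW,NWZ}, and with the help of a computer reaches much higher ranks
\cite{NRW,Atlas}. For ranks $2$ and $3$ see also \cite{CP,O2,O3}. The non-self
dual case was shortened by Hong and Rowell \cite{HR}, and non-unitary MTCs of rank
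$4$ were treated by Bruillard \cite{Br}. Recently the fusion rules of pivotal
categories of rank $4$ were found by a dimension bound and a computer census
\cite{DPP}.

Our method is to use the equations for the twists exactly, instead of estimating
them. In the self-dual case a multiple $t$ of $T$ satisfies $(St)^3=I$, and we
show that in rank $\ge3$ every cube root of unity is an eigenvalue of $St$. In
ranks $3$ and $4$ this determines the trace of $St$. In rank $4$, when $\tr S=0$,
subtracting the trace from an entry of the modular relation leaves the identity
\eqref{pair}, which involves only two twists. With it the two hard cases reduce
to a few lines of elimination each, and there is no list of candidates to test.

Several ingredients are not new. Galois symmetry is due to de Boer and Goeree
\cite{dBG} and Coste and Gannon \cite{CG}. The division into cases by the Galois
group, the resulting shapes of $S$, the first step of Case~1 and the cubic of
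Case~2 in Section~\ref{s:four} follow \cite{RSW}. Proposition~\ref{integral} and
Appendix~\ref{s:nsd} are variants of arguments in \cite{HR}. That $S$ and $T$
largely determine each other in small dimension is known from Tuba and Wenzl
\cite{TW}. To our knowledge the use made here of Lemma~\ref{twists} is new.

Section~\ref{s:galois} proves the two general lemmas. Sections~\ref{s:small}
and~\ref{s:four} find the self-dual $S$ matrices, and Appendix~\ref{s:nsd}
disposes of the others. All of this is self-contained. In Section~\ref{s:cat} we
pass from matrices to categories, quoting the classical descriptions of braided
categories with pointed, Ising and $SU(2)_k$ fusion rules.
Section~\ref{s:remarks} comments on the hypotheses.

\section{Galois theory and twists}\label{s:galois}

We work with the modular symbols of \cite{RSW}, keeping only the axioms we need.

\begin{definition}
A \emph{modular symbol} of rank $r$ is a pair of unitary matrices $S=(s_{ij})$
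and $T=\Diag(\theta_i)$, indexed by the labels $0,\dots,r-1$, such that
\begin{enumerate}
\item $S$ is symmetric, every $s_{0j}$ is real and non-zero, and $S^2$ is the
permutation matrix of an involution $i\mapsto\hat i$ fixing $0$;
\item the numbers $N_{ij}^k=\sum_m s_{im}s_{jm}\overline{s_{km}}/s_{0m}$ are
non-negative integers;
\item $\theta_0=1$, and $(ST)^3$ is a scalar multiple of $S^2$.
\end{enumerate}
Put $D=1/s_{00}$, $\tS=DS=(\ts_{ij})$ and $d_i=\ts_{0i}$. The symbol is
\emph{unitary} if all $d_i\ge1$. Since $\overline{s_{ij}}=s_{\hat ij}$, the matrix
$S$ is real exactly when $\hat i=i$ for all $i$; the symbol is then
\emph{self-dual}.
\end{definition}

Every MTC gives a modular symbol in which $T$ has finite order, and a UMTC gives a
unitary one \cite[Chapter 3]{BK}, \cite[Section 2]{ENO}. The \emph{fusion ring} of
a symbol has $\Z$-basis $X_0=1,X_1,\dots,X_{r-1}$ and product
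$X_iX_j=\sum_kN_{ij}^kX_k$. By (2), its homomorphisms to $\C$ are the $r$ distinct
maps
\[
\chi_j(X_i)=s_{ij}/s_{0j}.
\]
Their values are algebraic integers, and hence so are the numbers
\begin{equation}\label{codegree}
\frac{D^2}{d_j^2}=\frac1{s_{0j}^2}=\sum_i\chi_j(X_i)\chi_j(X_{\hat i}).
\end{equation}
Each $\sigma\in\Gal(\overline\Q/\Q)$ permutes the labels by the rule
$\sigma\circ\chi_j=\chi_{\sigma j}$. Let $G$ be the resulting permutation group,
and let $e_0,\dots,e_{r-1}$ be the standard basis of $\C^r$.

\begin{lemma}[\cite{dBG,CG}]\label{galois}
There are signed permutation matrices $P_\sigma$, with
$P_\sigma e_j=\pm e_{\sigma j}$ and $P_{\sigma\tau}=P_\sigma P_\tau$, such that
$\sigma(S)=SP_\sigma=P_\sigma^{-1}S$. Moreover:
\begin{enumerate}
\item $G$ is abelian;
\item if $P_\sigma$ is diagonal, then $P_\sigma=\pm I$;
\item if $S$ is real, then $\det P_\sigma=1$;
\item $d_{\sigma0}$ is an algebraic unit.
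\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{codegree}, $\sigma(s_{0j})=\pm s_{0,\sigma j}$. So $\sigma$ carries
column $j$ of $S$ to $\pm$ column $\sigma j$, that is, $\sigma(S)=SP_\sigma$. This
gives $P_{\sigma\tau}=P_\sigma P_\tau$, and transposing gives
$\sigma(S)=P_\sigma^{-1}S$. Conjugation by $S$ thus inverts every $P_\sigma$,
which proves (1). For (2), compare the $0$th rows of $SP_\sigma$ and
$P_\sigma^{-1}S$. For (3), note that $\sigma$ fixes $\det S=\pm1$. Finally,
$S=P_\sigma SP_\sigma$ shows that $\pm s_{00}$ occurs in column $\sigma0$, so
$\pm1/d_{\sigma0}$ is a value of $\chi_{\sigma0}$.
\end{proof}

We will use two normalizations.

\emph{Galois conjugation.} Call a symbol \emph{reduced} if $|d_j|\ge1$ for all $j$
in the $G$-orbit of $0$. Unitary symbols are reduced. If $T$ has finite order,
then $(\sigma(S),\sigma(T))$ is a modular symbol with the same fusion rules and
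the same $G$, and its dimensions are $\pm d_{\sigma j}/d_{\sigma0}$. It is reduced
when $\sigma$ is chosen to minimize $|d_{\sigma0}|$. So it suffices to classify
reduced symbols.

\emph{Sign changes.} For a self-dual symbol we may replace $S$ by $ESE$, where
$E=\Diag(1,\pm1,\dots,\pm1)$. This replaces $N_{ij}^k$ by $E_iE_jE_kN_{ij}^k$ and
$P_\sigma$ by $EP_\sigma E$. Only the non-negativity of the $N_{ij}^k$ is lost,
and the case analyses below do not use it. Sign changes alter the signs in
$P_\sigma$ arbitrarily, subject to keeping their product along each cycle. The
relation $S=P_\sigma SP_\sigma$ is also unaffected when $P_\sigma$ is replaced by
$-P_\sigma$.

A symbol is \emph{pointed} if the $X_i$ form a group.

\begin{prop}\label{integral}
If $r\le4$ and $G$ fixes $0$, then all $d_i=\pm1$ and the symbol is pointed.
\end{prop}

\begin{proof}
The $d_i$ and the $D^2/d_i^2$ are rational integers. Suppose that
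$d=\max|d_i|>1$. Then $k=D^2/d^2=\sum_i(d_i/d)^2$ is an integer less than $4$,
hence squarefree. As $k(d/d_i)^2\in\Z$, every $d_i$ divides $d$. So each term
$(d_i/d)^2$ is either $1$ or at most $1/4$. There are one, two or three terms of
the second kind, so the sum is not an integer, a contradiction. Hence all
$d_i=\pm1$, and \eqref{codegree} gives $\sum_iX_iX_{\hat i}=r$. Each
$X_iX_{\hat i}$ contains $1$ and has non-negative coefficients, so it equals $1$.
\end{proof}

We turn to the twists. For a self-dual symbol, let $t=\Diag(t_i)$ be a scalar
multiple of $T$ with $(St)^3=I$. Then $StS=t^{-1}St^{-1}$, and the $(k,l)$ entry
of this relation is the \emph{twist equation}
\begin{equation}\label{twist}
\sum_m s_{km}s_{lm}t_m=s_{kl}\,\overline{t_kt_l}.
\end{equation}

\begin{lemma}\label{twists}
Let $S$ be a real symmetric orthogonal $r\times r$ matrix with $s_{0j}\neq0$ for
all $j\ne0$, and let $t$ be a diagonal unitary matrix with $(St)^3=I$.
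\begin{enumerate}
\item If $r=2$, then $|s_{11}|\,|t_0-t_1|=1$ and $(t_0t_1)^3=-1$.
\item If $r=3$, then $\tr(St)=0$.
\item If $r=4$, then after multiplying $t$ by a cube root of unity we have
$\tr(St)=\det(St)=1$. If also $\tr S=0$, then $t_0t_1t_2t_3=1$, and whenever
$\{i,j,k,l\}=\{0,1,2,3\}$,
\begin{equation}\label{pair}
s_{kl}(t_it_j-1)=(s_{jj}s_{kl}-s_{jk}s_{jl})(t_i-t_j).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S$ is not diagonal, $St$ is not scalar. Neither is $t$, for then $S=S^3$
would be scalar. If $r=2$, then $\tr S=0$, $\det S=-1$, and the eigenvalues of
$St$ are two different cube roots of unity. This gives (1).

Let $r\ge3$. We claim that all three cube roots of unity are eigenvalues of $St$.
If not, we may rescale $t$ so that $1$ is not an eigenvalue. Then
$I+St+t^{-1}S=0$, so $t_it_j=-1$ whenever $i\ne j$ and $s_{ij}\ne0$. In particular
$t_j=-\bar t_0$ for all $j\ge1$. As $t$ is not scalar, $t_1^2\neq-1$, and so
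$s_{ij}=0$ for distinct $i,j\ge1$. But then rows $1$ and $2$ have inner product
$s_{01}s_{02}\ne0$. This proves the claim, and with it (2).

For $r=4$, rescale $t$ so that the repeated eigenvalue of $St$ is $1$. Then
$\tr(St)=\det(St)=1$. If $\tr S=0$, then $\det S=1$, so $\det t=1$. Subtract
$s_{kl}\tr(St)=s_{kl}$ from \eqref{twist} to get
\[
\sum_m(s_{km}s_{lm}-s_{mm}s_{kl})\,t_m=s_{kl}(t_it_j-1).
\]
On the left the coefficients of $t_k$ and $t_l$ vanish. The four coefficients add
up to $-s_{kl}\tr S=0$, so those of $t_i$ and $t_j$ are opposite. This is
\eqref{pair}.
\end{proof}

\section{Modular $S$ matrices of rank $2$ and $3$}\label{s:small}

Write $M(d)=\begin{pmatrix}1&d\\d&-1\end{pmatrix}$ and
$\varphi=\frac{1+\sqrt5}2$.

\begin{theorem}\label{two}
A reduced modular symbol of rank $2$ is pointed, or has $\tS=M(\varphi)$.
\end{theorem}

\begin{proof}
We have $\tS=M(d)$ with $d-1/d=N_{11}^1$. By Proposition~\ref{integral} we may
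assume that $G$ moves $0$, so $d$ is irrational and $|d|>1$.
Lemma~\ref{twists}(1) gives $1+d^2=|t_0-t_1|^2\le4$. Hence $0<|d-1/d|<2$, so
$N_{11}^1=1$ and $d=\varphi$.
\end{proof}

\begin{theorem}\label{three}
A reduced modular symbol of rank $3$ is pointed, or else, up to relabelling and a
sign change, $\tS$ is one of
\[
\begin{pmatrix}1&1&\sqrt2\\1&1&-\sqrt2\\ \sqrt2&-\sqrt2&0\end{pmatrix},
\qquad
\begin{pmatrix}1&d&d'\\d&-d'&1\\d'&1&-d\end{pmatrix},
\]
where $d$ is the largest root of $x^3-2x^2-x+1$ and $d'=d/(d-1)$.
\end{theorem}

\begin{proof}
By Propositions~\ref{integral} and~\ref{nsd} we may assume that $S$ is real and
that $G$ is generated by $(0\;1)$ or by $(0\;1\;2)$. Let $P=P_\sigma$, where
$\sigma$ induces the generator. Since $\tr(St)=0$, each $|\ts_{ii}|$ is at most
the sum of the other two.

\case{1}{$G=\langle(0\;1)\rangle$.}

The matrix $P^2$ is scalar by Lemma~\ref{galois}(2), and it fixes $e_2$, so
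$P^2=I$. After a sign change $\pm P$ is a permutation matrix, and $S=PSP$ gives
\[
\tS=\begin{pmatrix}1&d_1&d\\d_1&1&d\\d&d&ad\end{pmatrix},
\qquad a=\chi_2(X_2)\in\Z.
\]
Orthogonality of the rows gives $d_1=-d^2/2$ and $ad=d^2/2-1$. From $|d_1|\ge1$
and $|ad|\le2$ we get $2\le d^2\le6$. Thus $|a|=|d|/2-1/|d|<1$. So $a=0$, $d^2=2$
and $d_1=-1$, which is the first matrix up to signs.

\case{2}{$G=\langle(0\;1\;2)\rangle$.}

Now $P^3=\pm I$, so after a sign change $\pm P$ is a permutation matrix. Then
$\ts_{ij}=d_{i+j}$, with indices mod $3$. Orthogonality gives $1/d_1+1/d_2=-1$,
and as $|d_i|\ge1$, both $d_i$ are negative. Relabel so that $d_1=-d$ and
$d_2=-d/(d-1)$ with $d\ge2$. The diagonal of $\tS$ is $(1,d_2,d_1)$, so
$d\le1+d/(d-1)$, that is, $d\le\varphi^2$. The number
\[
-1-\sum_j\chi_j(X_1)=d-\frac1d-\frac1{d-1}
\]
is a rational integer. It increases from $1/2$ to $\varphi$ as $d$ runs from $2$
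to $\varphi^2$, so it equals $1$. Hence $d^3-2d^2-d+1=0$, and we have the second
matrix up to signs.
\end{proof}

\section{Modular $S$ matrices of rank $4$}\label{s:four}

\begin{theorem}\label{four}
A reduced modular symbol of rank $4$ is pointed, or is the Kronecker product of
two symbols of rank $2$, or else, up to relabelling and a sign change,
\[
\tS=\begin{pmatrix}
1&d&d+1&d^2-1\\
d&-d-1&-1&d^2-1\\
d+1&-1&d&1-d^2\\
d^2-1&d^2-1&1-d^2&0
\end{pmatrix},
\]
where $d=2\cos(\pi/9)$ is the largest root of $x^3-3x-1$.
\end{theorem}

\begin{proof}
By Propositions~\ref{integral} and~\ref{nsd} we may assume that $S$ is real and
that $G$ moves $0$. Normalize $t$ as in Lemma~\ref{twists}(3). An abelian subgroup
of $S_4$ has order at most $4$, and those of order $4$ contain a double
transposition. So, after relabelling, $G=\langle(0\;1)\rangle$, or
$G=\langle(0\;1\;2)\rangle$, or $G$ contains $(0\;1)(2\;3)$. Let $\sigma$ induce
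the permutation named, and put $P=P_\sigma$. In the last situation $P^2=\pm I$,
which gives two cases.

To recognize a product it is enough to find an ordering $i,j,k$ of $1,2,3$ with
$\theta_k=\theta_i\theta_j$ and, after a sign change $E$, with
$\tS=M(d_j)\otimes M(d_i)$ in the order $0,i,j,k$. Indeed, the original $N_{ij}^k$
is then $E_iE_jE_k$, so $E_k=E_iE_j$ and the original $S$ is a Kronecker product
too. The axioms pass to the factors, because fusion coefficients multiply and a
Kronecker product of invertible matrices is scalar only if both factors are.

\case{1}{$G=\langle(0\;1)\rangle$.}

Here $P^2=I$, and $\det P=1$ forces opposite signs at $e_2$ and $e_3$. After a
sign change and relabelling, $P$ exchanges $e_0$ and $e_1$, fixes $e_2$ and
negates $e_3$. So
\[
\tS=\begin{pmatrix}
1&d_1&d_2&d_3\\ d_1&1&d_2&-d_3\\ d_2&d_2&a_2d_2&0\\ d_3&-d_3&0&a_3d_3
\end{pmatrix},\qquad a_j=\chi_j(X_j)\in\Z,
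\]
and $D^2=(a_j^2+2)d_j^2$ for $j=2,3$. The twist equation $(2,3)$ gives $t_0=t_1$.
Hence $S$ and $t$ preserve the two planes $\langle e_0+e_1,e_2\rangle$ and
$\langle e_0-e_1,e_3\rangle$. Lemma~\ref{twists}(1), applied to each plane, gives
$a_j\ne0$ and
\[
|t_0-t_j|^2=1+2/a_j^2\quad(j=2,3),\qquad t_2^3=t_3^3 .
\]
So the angle $\psi_j$ between $t_0$ and $t_j$ lies in $(\pi/3,2\pi/3]$, and
$\cos3\psi_2=\cos3\psi_3$. The cosine is injective on $(\pi,2\pi]$, so
$\psi_2=\psi_3$. Therefore $a_2^2=a_3^2$ and $d_2^2=d_3^2$. Orthogonality of rows
$0$ and $1$ now gives $d_1=0$, which is impossible.

\case{2}{$G=\langle(0\;1\;2)\rangle$.}

Since $P^3=\pm I$, we may assume that $\pm P$ is a permutation matrix. Then
\[
S=\frac1F\begin{pmatrix}
h_0&h_1&h_2&1\\ h_1&h_2&h_0&1\\ h_2&h_0&h_1&1\\ 1&1&1&a
\end{pmatrix},\qquad a=\chi_3(X_3)\in\Z,\quad F^2=a^2+3,
\]
and we read the indices of $h$ mod $3$. Orthogonality says that
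$h_0+h_1+h_2=-a$ and $h_0h_1+h_1h_2+h_2h_0=-1$. In particular $\tr S=0$, and the
$h_j$ are not all equal. The Galois group permutes the numbers
$1/h_j=\chi_j(X_3)$ cyclically. So they are the roots of an irreducible cubic with
square discriminant, namely
\[
g(z)=z^3-cz^2+acz+c,\qquad c=\sum_j1/h_j\in\Z .
\]
We also need the integer $n=N_{33}^3=(c+a^3)/(a^2+3)$.

We show that $a=0$. Identity \eqref{pair} with $j=3$ reads
\begin{equation}\label{cyc}
Fh_{2i}(t_it_3-1)=(ah_{2i}-1)(t_i-t_3)\qquad(i=0,1,2).
\end{equation}
Add these three equations, using $\sum h_{2i}=-a$ and the relation
$\sum h_{2i}t_i=F-at_3$, which is $\tr(St)=1$. The result is
\[
t_0+t_1+t_2+a^2t_3=aFt_3^2 .
\]
By the twist equation $(3,3)$, the left side also equals $aF\bar t_3^{\,2}$.
Suppose that $a\ne0$. Then $t_3^4=1$. With $w=a-Ft_3$, equation \eqref{cyc}
becomes
\[
(1/h_{2i}-w)\,t_i=(1/h_{2i}-\bar w)\,t_3 .
\]
If $t_3=\pm1$, then $w$ is real and of degree at most $2$, so it is not a root of
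$g$. Then $t$ is scalar, contrary to $\tr S=0\neq\tr(St)$. So $t_3^2=-1$ and
$w=a\pm\sqrt{-1}\,F$. Multiplying the three equations and using
$t_0t_1t_2=\bar t_3=t_3^3$, we find $g(w)=g(\bar w)$. The imaginary part of $g(w)$
is $\pm F(2a^2-3-ac)$, so $ac=2a^2-3$. Hence
\[
an=\frac{a^4+2a^2-3}{a^2+3}=a^2-1 .
\]
This forces $a=\pm1$ and $ac=-1$. But then $g(1)=1+ac=0$, a contradiction.

So $a=0$ and $c=3n\neq0$. The discriminant of $g$ is $9c^2(4n^2-3)$, which is a
square only for $n=\pm1$. Changing the sign of label $3$ if necessary, we get
$g=z^3-3z^2+3$. Its roots are $d^2-1$, $d-1/d$ and $1-d$, with $d=2\cos(\pi/9)$.
Since the symbol is reduced, $1/h_0$ is the root of largest absolute value,
$d^2-1$. Exchanging labels $1$ and $2$ if necessary, we obtain $h_1/h_0=d$ and
$h_2/h_0=-d-1$. A sign change at label $2$ gives the matrix in the theorem.

\case{3}{$\sigma$ induces $(0\;1)(2\;3)$ and $P^2=I$.}

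After a sign change $P$ is a permutation matrix, and
\[
\tS=\begin{pmatrix}
1&d_1&d_2&d_3\\ d_1&1&d_3&d_2\\ d_2&d_3&x&y\\ d_3&d_2&y&x
\end{pmatrix}.
\]
Orthogonality of rows $0,1$ and of rows $2,3$ gives $d_1=-d_2d_3=xy$. The left
sides of the twist equations $(0,1)$ and $(2,3)$ are therefore opposite, and so
\[
y\,t_0t_1=-d_1t_2t_3 .
\]
Hence $x=\pm1$ and $y=xd_1$. Orthogonality of rows $0,2$ becomes
$(1+x)d_2(1-d_3^2)=0$. Now $d_3$ is irrational, since
$\sigma(d_3)=\chi_1(X_3)=-1/d_3$. So $x=-1$, $y=d_2d_3$ and
$\theta_1=\theta_2\theta_3$. After a sign change at label $1$ we have
$\tS=M(d_3)\otimes M(d_2)$, and the symbol is a product.

\case{4}{$\sigma$ induces $(0\;1)(2\;3)$ and $P^2=-I$.}

After a sign change $Pe_0=e_1$ and $Pe_2=e_3$. Then
\[
\tS=\begin{pmatrix}
1&d_1&d_2&d_3\\ d_1&-1&d_3&-d_2\\ d_2&d_3&x&y\\ d_3&-d_2&y&-x
\end{pmatrix},
\]
and $\tr S=0$. Put $U=1+d_1^2$ and $V=d_2^2+d_3^2$, so that $D^2=U+V$.
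Orthogonality of row $2$ to rows $0$ and $1$ gives
\begin{equation}\label{xy}
Vx=d_3^2-d_2^2-2d_1d_2d_3,\qquad Vy=d_1(d_2^2-d_3^2)-2d_2d_3 .
\end{equation}
For $(i,j)=(3,0)$ and $(2,1)$, identity \eqref{pair} reads
\begin{align*}
Dd_3(t_0t_3-1)&=(d_3-d_1d_2)(t_3-t_0),\\
Dd_3(t_1t_2-1)&=(d_3-d_1d_2)(t_1-t_2).
\end{align*}
If $d_3=d_1d_2$, these give $t_0t_3=t_1t_2$, while \eqref{xy} gives $x=-1$ and
$y=-d_1$. Then $\tS=M(d_2)\otimes M(d_1)$ and the symbol is a product.

Assume from now on that the symbol is not a product. The two left sides above are
complex conjugates, as $\det t=1$. Hence $t_0+\bar t_1=\bar t_2+t_3$. Replacing
$(e_2,e_3)$ by $(e_3,-e_2)$ preserves the form of $P$ and exchanges $t_2$ and
$t_3$, so also $t_0+\bar t_1=t_2+\bar t_3$. It follows that
\[
A=t_0-t_1\quad\text{and}\quad B=t_2-t_3
\]
are real. They are not both zero, because $\tr(St)=1$. So one of the products
$t_0t_1$ and $t_2t_3$ equals $-1$, and then both do. Put $m=d_2d_3/d_1$ and
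$\nu=xy/(d_2d_3)$. The relation $\tr(St)=1$ and the twist equations $(0,1)$ and
$(2,3)$ become
\[
A+xB=D,\qquad A+mB=-D,\qquad A+\nu B=-\frac{Dy}{d_2d_3}.
\]
Eliminating $A$ and $B$ gives $2(\nu-m)=(x-m)\bigl(1-\frac y{d_2d_3}\bigr)$, that
is,
\[
3\nu=m+x+y/d_1 .
\]
By \eqref{xy}, $V(x+y/d_1)=-2mU$. Hence $3(mU+\nu V)=mD^2$. On the other hand,
$D^2N_{12}^3=\sum_j\ts_{1j}\ts_{2j}\ts_{3j}/d_j=mU+\nu V$. We conclude that
\[
d_2d_3=3N_{12}^3\,d_1 .
\]

This is impossible modulo $3$. The ratios $d_3/d_2=\chi_2(X_1)$ and
$-d_2/d_3=\chi_3(X_1)$ are algebraic integers. So $3$ divides $d_2^2$ and $d_3^2$
in the ring of algebraic integers. By \eqref{codegree} it divides $D^2$, and hence
it divides $U$. Since $d_2$ and $d_3$ are not units, Lemma~\ref{galois}(4) shows
that the orbit of $0$ is $\{0,1\}$. Therefore
$b=\chi_0(X_1)+\chi_1(X_1)=d_1-1/d_1$ is a rational integer. As $d_1$ is a unit,
$3$ divides $U^2/d_1^2=b^2+4$. No integer $b$ has this property.
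\end{proof}

For a unitary symbol the sign changes in Theorems~\ref{three} and~\ref{four}
cancel out, because row $0$ is positive both before and after. The factors of a
unitary product are unitary, and for a unitary pointed symbol $\tS$ is the table
of a non-degenerate symmetric bicharacter. So we have in particular recovered the
unitary $\tS$ matrices of \cite[Theorems 3.1, 3.2, 4.1]{RSW}.

\section{Realization and classification of MTCs}\label{s:cat}

\subsection{Categories with given fusion rules}

We quote four standard results.

\begin{enumerate}
\item[(a)] Pointed braided fusion categories correspond bijectively, up to
equivalence, to finite abelian groups $H$ with a quadratic form
$q\colon H\to\C^\times$, and the braiding is non-degenerate exactly when $q$ is
\cite{JS}, \cite[Section 8.4]{EGNO}. Each has exactly one ribbon structure with
positive dimensions, and it is unitary. The other ribbon structures differ from it
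by characters $H\to\{\pm1\}$.

\item[(b)] There are eight braided fusion categories with the Ising fusion rules.
All are non-degenerate. Each has two ribbon structures, exactly one of which has
positive dimensions \cite[Appendix B]{DGNO}, and that one is unitary \cite{Ki}.

\item[(c)] Let $k\ge2$. A braided fusion category with the fusion rules of
$SU(2)_k$ is braided equivalent to the semisimple Temperley--Lieb category
$\TL(z)$ for a Kauffman parameter $z$ such that $z^4$ is a primitive $(k+2)$th
root of unity \cite[Proposition 8.2.6]{FK}; see also \cite[Section 1]{EM}. If
$V_0,\dots,V_k$ are its simple objects, then the braiding acts on
$V_2\subset V_1\otimes V_1$ by $z$. The object $V_2$ has dimension $z^4+1+z^{-4}$
and twist $z^8$.

\item[(d)] If a fusion subcategory $\mathcal D$ of an MTC $\CC$ is modular, then
its centralizer $\mathcal D'$ is modular and
$\CC\simeq\mathcal D\boxtimes\mathcal D'$ \cite[Theorem 4.2]{Mu}.
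\end{enumerate}

We also recall that for odd $k$ the category $(A_1,k)_\half$ is a UMTC
\cite{BK,We}. The next lemma is known; compare \cite{NWZ}, and see \cite{BRW} for
the device of tensoring with a pointed category.

\begin{lemma}\label{even}
Let $k\ge3$ be odd. The MTCs with the fusion rules of $(A_1,k)_\half$ are its
Galois conjugates. Up to equivalence there is one for each primitive $(k+2)$th
root of unity, and exactly two are unitary.
\end{lemma}

\begin{proof}
Let $\CC$ be such an MTC, and let $\PP$ be one of the four pointed braided
categories on $\Z_2=\{1,u\}$, so that $q(u)$ is an arbitrary fourth root of unity.
As $k$ is odd, $\CC\boxtimes\PP$ has the fusion rules of $SU(2)_k$, with
$V_1=V_{k-1}\boxtimes u$ and even part $\CC$. By (c) it is some $\TL(z)$, where
$z/q(u)$ depends only on $\CC$. Choose $\PP$ so that $z^{k+2}=1$. Then $\CC$ is the
even part of $\TL(z)$ with $z$ a primitive $(k+2)$th root of unity. Its ribbon
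structure is unique, since its fusion rules have no non-trivial grading. These
even parts are Galois conjugate, and the twist $z^8$ of $V_2$ tells them apart.
Unitarity requires the dimension of $V_2$ to be its Frobenius--Perron dimension
$1+2\cos\frac{2\pi}{k+2}$. This leaves two values of $z$, which give
$(A_1,k)_\half$ and its complex conjugate.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{main}]
The categories listed are MTCs. Conversely, let $\CC$ be an MTC of rank $\le4$,
and apply Theorems~\ref{two}, \ref{three} and~\ref{four} to a reduced Galois
conjugate of its symbol. If this symbol is pointed, so is $\CC$. If it is a
product, then $\CC$ has a modular subcategory of rank $2$, and by (d) it is a
product of two MTCs of rank $2$. The four remaining matrices are the $\tS$
matrices of $Fib$, Ising, $(A_1,5)_\half$ and $(A_1,7)_\half$. Conjugation and
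sign changes preserve the numbers $|N_{ij}^k|$, so $\CC$ has the fusion rules of
one of these four categories. Now (b) and Lemma~\ref{even} complete the list.

It remains to count the unitary ones. By (a), the pointed UMTCs are counted by
non-degenerate quadratic forms. There is one on the trivial group. On $\Z_2$,
$\Z_3$ and $\Z_4$ the value of $q$ on a generator is a primitive root of unity of
order $4$, $3$ and $8$ respectively, and it does not depend on the generator. This
gives $2$, $2$ and $4$ forms. On $\Z_2\times\Z_2$, if the associated bicharacter
is alternating, then the values of $q$ on the non-zero elements are $\{1,1,-1\}$
or $\{-1,-1,-1\}$. Otherwise $q$ is an orthogonal sum of two forms on $\Z_2$,
which gives $3$ more. So there are $14$ pointed UMTCs.

There are $8$ Ising UMTCs by (b), and $2$ UMTCs for each of $k=3,5,7$ by
Lemma~\ref{even}. A product is unitary exactly when both factors are. The
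non-pointed ones number $2\cdot2=4$ of type $\Z_2\times Fib$ and $3$ of type
$Fib\times Fib$, and they are distinguished by their twists. The total is
$14+8+6+7=35$.
\end{proof}

The non-trivial prime UMTCs in the list fall into the ten families of \cite{RSW}:
$\Z_2$, $\Z_3$, $\Z_4$, the two alternating forms on $\Z_2\times\Z_2$, the Ising
categories with either Frobenius--Schur indicator, and $(A_1,k)_\half$ for
$k=3,5,7$. Without unitarity the same count gives $4+4=8$ MTCs of rank $2$ and
$2+16+6=24$ of rank $3$.

\section{Further remarks}\label{s:remarks}

The finite order of $T$ was used only to pass to a reduced symbol, and some such
hypothesis is necessary. Take any integer $n\ge2$, let $d=(n-\sqrt{n^2+4})/2$, and
choose $\theta$ on the unit circle with $|1-\theta|^2=1+d^2$. Then $\tS=M(d)$ and
$T=\Diag(1,\theta)$ define a modular symbol with $X_1^2=1+nX_1$. So the lists in
\cite[Section 3]{RSW} should be read as applying to symbols that are unitary or
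have twists of finite order, and in that generality they follow from
Section~\ref{s:small}.

The eigenvalue claim in the proof of Lemma~\ref{twists} holds in every rank
$\ge3$. In rank $5$ it shows that $\tr(St)$ is $2$ or $-1$ after rescaling. We do
not know whether this leads to an equally elementary proof of the rank $5$
classification of \cite{BNRW}.

\appendix

\section{Non-self dual symbols of rank $\le4$}\label{s:nsd}

\begin{prop}\label{nsd}
A non-self dual modular symbol of rank $\le4$ is pointed.
\end{prop}

\begin{proof}
By Proposition~\ref{integral} it suffices to show that $G$ fixes $0$. Suppose not.
Complex conjugation acts on the labels by $j\mapsto\hat j$, and $G$ is abelian, so
every label in the orbit of $0$ is self-dual. Thus $r=4$, and we may take the
orbit to be $\{0,1\}$ and $\hat2=3$. Then $G$ contains $(2\;3)$, and hence some
$\sigma$ induces $(0\;1)$. We have $P_\sigma^2=I$, so $P_\sigma$ commutes with
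$S$. Since also $s_{j3}=\overline{s_{j2}}$, rows $0$ and $1$ of $\tS$ are
\[
(1,\,d_1,\,d,\,d)\quad\text{and}\quad(d_1,\,1,\,\epsilon d,\,\epsilon d),
\qquad\epsilon=\pm1 .
\]
Orthogonality gives $d_1=-\epsilon d^2$. So $\sigma(d)=\chi_1(X_2)=-1/d$, and $d$
is irrational.

The formula for the fusion coefficients gives $N_{22}^0=0$, $N_{23}^0=1$ and
$N_{23}^2=N_{23}^3=N_{22}^2$. So there are non-negative integers
$\alpha,\beta,\gamma,\delta$ with
\[
X_2^2=\alpha X_1+\beta X_2+\gamma X_3,\qquad
X_2X_3=1+\delta X_1+\beta(X_2+X_3).
\]
Apply $\chi_0$. The first relation gives $(1+\epsilon\alpha)d=\beta+\gamma$, so
$\beta=\gamma=0$. The second then gives $(1+\epsilon\delta)d^2=1$. As $d^2$ is a
positive algebraic integer, $d^2=1$, a contradiction.
\end{proof}

\end{document}
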